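\documentclass{elsart}

\usepackage{amsmath,amsfonts,amssymb}

\def\Q{\mathbb{Q}}
\def\CC{\mathbb{C}}
\def\W{\mathcal{W}}
\def\eps{\varepsilon}

\begin{document}

\begin{frontmatter}

\title{Enumeration of permutations with a forbidden difference at a fixed distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $a_{r,s}(n)$ count the permutations $\pi$ of $[n]$ with
$\pi(i+r)-\pi(i)\ne s$ for all $i$. Kauers and Koutschan conjectured a
recurrence for $a_{2,2}(n)$, and Spahn and Zeilberger posed its proof as a
challenge. We express $a_{r,s}(n)$, for all $r$ and $s$, by
$(\min(r,s)-1)$-fold sums of derangement numbers and Kostka numbers. For
$r=s=2$ this leads to a first order differential equation, from which we
prove the conjecture. We also show that the least order of a homogeneous
recurrence for $a_{2,2}(n)$ is exactly $8$.
\end{abstract}

\end{frontmatter}

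\section{Introduction}\label{sec:in}
Let $r$ and $s$ be positive integers, and let $\pi$ be a permutation of
$[n]=\{1,2,\dots,n\}$. An \emph{$(r,s)$-succession} of $\pi$ is an index
$i\le n-r$ such that $\pi(i+r)-\pi(i)=s$. Denote by $a_{r,s}(n;q)$ the
polynomial counting permutations of $[n]$ by their number of
$(r,s)$-successions. Thus $a_{r,s}(n)=a_{r,s}(n;0)$ counts the permutations
having none. Inverting $\pi$ exchanges $r$ and $s$, so we may assume
$r\le s$. We write
\[
D_l(q)=\sum_{k=0}^l\binom lk(l-k)!\,(q-1)^k=\int_0^\infty e^{-v}(v+q-1)^l\,dv
\]
for the polynomial counting permutations of $[l]$ by fixed points. Then
$D_l=D_l(0)$ is the \emph{derangement number}. We put $D_l=0$ for $l<0$.

It is classical that $a_{1,1}(n)=D_n+D_{n-1}$, and the case $r=1$ was
studied by Navarrete \cite{Navarrete}. For general $r$ and $s$, Spahn and
Zeilberger \cite{SZ} obtained $a_{r,s}(n)$ by inclusion--exclusion as a sum
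over the integer partitions of $n$. They also report a polynomial time
method of Matsuo for $r=s=2$.

From 35 terms of $a_{2,2}(n)$, Kauers and Koutschan \cite{KK} guessed a
recurrence of order $8$ with coefficients of degree $11$. Proving it is the
first challenge of \cite{SZ}. Recently Padhi \cite{Padhi} showed that every
sequence $a_{r,s}(n)$ is P-recursive, that is, satisfies some linear
recurrence with polynomial coefficients. He obtained only partial results on
the conjectured recurrence, and as far as we know it has remained open.

Our first result is a formula for all $r$ and $s$. For a partition $\lambda$
with at most $r$ parts, put $l_j=\lambda_j+r-j$ for $1\le j\le r$, and define
\begin{equation}\label{Dlambda}
D_\lambda(q)=\sum_{j=1}^r
\frac{(q-1)^{|\lambda|+r-1-l_j}\,D_{l_j}(q)}{\prod_{k\ne j}(l_j-l_k)}.
\end{equation}
The \emph{Kostka number} $K_{\lambda,\gamma}$ is the coefficient of
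$x^\gamma$ in the Schur function $s_\lambda(x)$. It is $0$ if $\gamma$ has a
negative entry. See \cite{Stanley} for Schur functions.

\begin{thm}\label{t-general}
Let $\alpha_i=\lfloor (n-i)/r\rfloor+1$ for $1\le i\le r$, and let
$\beta_j=\lfloor (n-j)/s\rfloor+1$ for $1\le j\le s$. Then
\begin{equation}\label{e-general}
a_{r,s}(n;q)=\sum_M(1-q)^{|M|}\sum_{\lambda}
D_\lambda(q)\,K_{\lambda,\alpha-\mathrm{row}(M)}\,
K_{\lambda,\beta-\mathrm{col}(M)}.
\end{equation}
Here $M$ ranges over the $r\times s$ matrices with entries in $\{0,1\}$. Its
row sums, column sums and total sum are $\mathrm{row}(M)$, $\mathrm{col}(M)$
and $|M|$. The inner sum is over the partitions of $n-|M|$ with at most $r$
parts.
\end{thm}

For $r=2$ the inner sums are single sums. From now on we abbreviate
$a_{2,2}(n)$ to $a(n)$, and set
\[
A=\sum_{n\ge0}a(n)t^n,\qquad U=\sum_{l\ge0}D_lt^l,\qquad
V=\sum_{l\ge0}(-1)^lD_lt^{2l}.
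\]

\begin{thm}\label{t-short}
We have $a(0)=a(1)=1$, $a(2)=2$ and $a(3)=5$. For $n\ge4$ and
$m=\lfloor (n-1)/2\rfloor$,
\begin{multline}\label{e-short}
2a(n)+2a(n-1)+(n+1)a(n-2)+(n-4)a(n-3)\\
=2D_n+9D_{n-1}+16D_{n-2}+14D_{n-3}+6D_{n-4}+D_{n-5}\\
+(-1)^m(D_m+2D_{m-1}+D_{m-2}).
\end{multline}
In terms of generating functions,
\begin{multline}\label{e-ode}
t^3(1+t)\frac{dA}{dt}+(2+2t+3t^2-t^3)A\\
=(1+t)^4(2+t)U+t(1+t)^3(1-t)^2V-6t-10t^2-8t^3.
\end{multline}
\end{thm}

The entry A189281 of \cite{OEIS} records the conjecture of Kauers and
Koutschan in two equivalent forms: the original one, and a much shorter one
of order $13$ and degree $3$, due to Zeilberger and Kauers. We prove it in
the shorter form.

\begin{thm}\label{t-KK}
For all $n\ge0$ we have $\sum_{j=0}^{13}p_j(n)a(n+j)=0$, where
\begin{align*}
p_0&=4n^3-8n^2+4n, & p_7&=-12n^3-303n^2-2576n-7288,\\
p_1&=11n^3+38n^2-16n, & p_8&=-4n^3-148n^2-1668n-5808,\\
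p_2&=3n^3+58n^2+139n+24, & p_9&=-44n^2-848n-3972,\\
p_3&=-10n^3-79n^2-204n-84, & p_{10}&=-16n^2-372n-2080,\\
p_4&=2n^3+20n^2-2n-120, & p_{11}&=-32n-284,\\
p_5&=11n^3+196n^2+1228n+2412, & p_{12}&=-16n-160,\\
p_6&=-5n^3-98n^2-533n-656, & p_{13}&=16.
\end{align*}
\end{thm}

The order found in \cite{KK} turns out to be best possible.

\begin{thm}\label{t-min}
The least order of a nontrivial homogeneous linear recurrence with
polynomial coefficients satisfied by $a(n)$ is $8$. In particular the
recurrence of order $8$ is unique up to a rational factor.
\end{thm}

In Section \ref{sec:schur} we write the counting problem as an integral and
evaluate it by Schur functions, which proves Theorem \ref{t-general}. In
Section \ref{sec:rec} we place $A$ in a $4$-dimensional space over $\Q(t)$
that is closed under differentiation, and deduce Theorems \ref{t-short} and
\ref{t-KK}. Theorem \ref{t-min} is proved in Section \ref{sec:min}.

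\section{Path Interpretations and Schur Function Expressions}\label{sec:schur}
For $\alpha\in\mathbb{N}^r$, let $P_\alpha$ be the disjoint union of $r$
directed paths, the $i$th of which has $\alpha_i$ vertices. For
$\beta\in\mathbb{N}^s$, let $a(\alpha,\beta;q)$ count the bijections from the
vertices of $P_\alpha$ to those of $P_\beta$ by the number of arcs that are
mapped to arcs. The arcs $i\to i+r$ make $[n]$ a union of $r$ paths, one for
each residue class. Hence $a_{r,s}(n;q)=a(\alpha,\beta;q)$ for the $\alpha$
and $\beta$ of Theorem \ref{t-general}. That theorem therefore follows by
taking the coefficient of $x^\alpha y^\beta$ in the next result.

\begin{prop}\label{p-F}
Let $F=\sum_{\alpha,\beta}a(\alpha,\beta;q)x^\alpha y^\beta$, where
$x=(x_1,\dots,x_r)$ and $y=(y_1,\dots,y_s)$. Then
\begin{equation}\label{e-F}
F=\prod_{i,j}\big(1+(1-q)x_iy_j\big)\sum_\lambda
D_\lambda(q)s_\lambda(x)s_\lambda(y),
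\end{equation}
the sum being over the partitions with at most $r$ parts.
\end{prop}

On each side, the coefficient of $y^\beta$ is a polynomial in $x$ and $q$.
So we may fix real numbers $x_1>\cdots>x_r>0$ and $q<1$, and work with formal
power series in $y$. Put $\eps=1-q>0$ and $|u|=u_1+\cdots+u_r$.

We need two lemmas. The first is the inclusion--exclusion of \cite{SZ}, with
factorials replaced by integrals in the manner of Even and Gillis \cite{EG}.

\begin{lem}\label{l-ie}
Integrating coefficientwise, we have
\begin{equation}\label{e-int}
F=\eps^r\int_{\mathbb{R}_{>0}^r}e^{-\eps|u|}\prod_{j=1}^s
\Big(1-\sum_{i=1}^r\frac{\eps u_ix_iy_j}{1+\eps x_iy_j}\Big)^{-1}du.
\end{equation}
\end{lem}
{\bf Proof.} Since $q=1-\eps$, the series $F$ counts pairs $(\pi,E)$ with
weight $(-\eps)^{|E|}$, where $\pi$ is a bijection and $E$ is any set of arcs
that $\pi$ maps to arcs. Keep only the arcs of $E$ in $P_\alpha$, and call
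the resulting components \emph{blocks}. A block has \emph{type} $(i,j)$ if it
lies in the $i$th path of $P_\alpha$ and is mapped into the $j$th path of
$P_\beta$. Summed over its size, such a block has weight
\[
w_{ij}=\sum_{k\ge1}(-\eps)^{k-1}(x_iy_j)^k=\frac{x_iy_j}{1+\eps x_iy_j}.
\]
Suppose there are $m_{ij}$ blocks of type $(i,j)$, and number the blocks of
each type. The pair $(\pi,E)$ with this numbering is equivalent to the sizes
of the numbered blocks, together with a linear order of the blocks along each
of the $r+s$ paths. Therefore
\[
F=\sum_{(m_{ij})}\ \prod_i\Big(\sum_jm_{ij}\Big)!\ \prod_j\Big(\sum_im_{ij}\Big)!\
\prod_{i,j}\frac{w_{ij}^{m_{ij}}}{m_{ij}!}.
\]
Use $m!=\int_0^\infty e^{-u_i}u_i^m\,du_i$ in the first product. The
multinomial theorem then gives
$F=\int e^{-|u|}\prod_j(1-\sum_iu_iw_{ij})^{-1}du$. Replacing $u$ by $\eps u$
yields \eqref{e-int}. \qed

For $u\in\mathbb{R}_{>0}^r$, define $\xi=(\xi_1,\dots,\xi_r)$, up to order, by
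\begin{equation}\label{e-xi}
1+\sum_{i=1}^r\frac{u_ix_i}{z-x_i}=\prod_{i=1}^r\frac{z-\xi_i}{z-x_i}.
\end{equation}
A change of variables of this kind was used by Anderson \cite{Anderson}. The
second lemma is a variant of the eigenvalue formula for the $Q$-operator of
Kuznetsov, Mangazeev and Sklyanin \cite{KMS,KS}. We prove the version that we
need.

\begin{lem}\label{l-Q}
Let $\lambda$ have at most $r$ parts, and let
$J_l=\int_{-\infty}^1e^{-\eps(1-\mu)}\mu^l\,d\mu$. Then
\[
\int_{\mathbb{R}_{>0}^r}e^{-\eps|u|}s_\lambda(\xi)\,du
=s_\lambda(x)\sum_{j=1}^r\frac{J_{l_j}}{\prod_{k\ne j}(l_k-l_j)}.
\]
\end{lem}
{\bf Proof.} Write $\Pi=x_1\cdots x_r$ and $\Delta(x)=\prod_{i<k}(x_i-x_k)$,
so that $s_\lambda(x)\Delta(x)=\det(x_i^{l_k})$.

Step 1: Take $\xi$ as the variable of integration. The left-hand side of
\eqref{e-xi} changes sign on each interval $(x_{i+1},x_i)$ and on
$(-\infty,x_r)$. So we may order its zeros as
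\begin{equation}\label{e-inter}
x_1>\xi_1>x_2>\xi_2>\cdots>x_r>\xi_r.
\end{equation}
Conversely, \eqref{e-inter} makes every residue of the right-hand side
positive. Thus $u\mapsto\xi$ is a bijection onto the region \eqref{e-inter}.

Clearing denominators in \eqref{e-xi} gives
\[
\prod_i(z-\xi_i)=\prod_i(z-x_i)+\sum_iu_ix_i\prod_{k\ne i}(z-x_k).
\]
The $r$ lower coefficients of this polynomial have Jacobian $\pm\Delta(\xi)$
with respect to $\xi$, and $\pm\Pi\Delta(x)$ with respect to $u$. Setting
$z=0$ shows that $\mu:=\xi_1\cdots\xi_r/\Pi$ equals $1-|u|$. Hence the
integral in the lemma is
\begin{equation}\label{e-det}
\frac1{\Pi\Delta(x)}\int e^{-\eps(1-\mu)}\det(\xi_i^{l_k})\,d\xi,
\end{equation}
taken over \eqref{e-inter}.

Step 2: Enlarge the region. Let $\Omega$ be defined by $\mu<1$ and
$x_{i+1}<\xi_i<x_i$ for $i<r$. It contains the region \eqref{e-inter}, and on
$\Omega$ we have $\xi_r<\Pi/(x_2\cdots x_r)=x_1$. Up to a null set, the added
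part is thus the disjoint union, over $i<r$, of the subsets of $\Omega$ where
$x_{i+1}<\xi_r<x_i$. Exchanging $\xi_i$ and $\xi_r$ preserves the $i$th subset
and the value of $\mu$, and it negates the determinant. So the added part
contributes nothing, and we may take \eqref{e-det} over $\Omega$.

Step 3: Integrate. Substitute $\xi_r=\mu\Pi/(\xi_1\cdots\xi_{r-1})$. Then
$\Omega$ becomes a product of intervals, and
$d\xi=\Pi\,d\mu\prod_{i<r}d\xi_i/\xi_i$. Expansion along the last row gives
\[
\det(\xi_i^{l_k})=\sum_{j=1}^r(-1)^{r+j}(\mu\Pi)^{l_j}
\det\big(\xi_i^{l_k-l_j}\big)_{i<r,\ k\ne j}.
\]
Integration against $\prod_{i<r}d\xi_i/\xi_i$ replaces the entries of the
last determinant by $(x_i^{l_k-l_j}-x_{i+1}^{l_k-l_j})/(l_k-l_j)$. The $j$th
column of the $r\times r$ matrix $(x_i^{l_k-l_j})$ consists of $1$'s. By
subtracting consecutive rows we get
\[
(-1)^{r+j}\det\big(x_i^{l_k-l_j}-x_{i+1}^{l_k-l_j}\big)_{i<r,\ k\ne j}
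=\det\big(x_i^{l_k-l_j}\big)=\Pi^{-l_j}s_\lambda(x)\Delta(x).
\]
The remaining integration over $\mu$ produces the factor $J_{l_j}$. \qed

{\bf Proof of Proposition \ref{p-F}.} Put $z=-1/(\eps y_j)$ in \eqref{e-xi}.
By the Cauchy identity, the product in \eqref{e-int} equals
\[
\prod_{i,j}\frac{1+\eps x_iy_j}{1+\eps\xi_iy_j}
=\prod_{i,j}(1+\eps x_iy_j)\sum_\lambda(-\eps)^{|\lambda|}s_\lambda(\xi)s_\lambda(y).
\]
The substitution $\mu=1-v/\eps$ gives $J_l=(-1)^l\eps^{-l-1}D_l(q)$, whence
\[
\eps^r(-\eps)^{|\lambda|}\sum_{j=1}^r\frac{J_{l_j}}{\prod_{k\ne j}(l_k-l_j)}
=D_\lambda(q).
\]
Now \eqref{e-F} follows from Lemmas \ref{l-ie} and \ref{l-Q}. \qed

For a fixed number of variables, $K_{\lambda,\gamma}$ is a piecewise
polynomial function of $(\lambda,\gamma)$ with finitely many polyhedral
pieces \cite{BGR}. Since \eqref{e-general} has $O(n^{r-1})$ terms, we obtain
the following.

\begin{cor}
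For fixed $2\le r\le s$, the number $a_{r,s}(n)$ can be computed with
$O(n^{r-1})$ arithmetic operations and comparisons.
\end{cor}

\section{Deriving the Recurrences by Integration by Parts}\label{sec:rec}
In this section $r=s=2$ and $q=0$. Definition \eqref{Dlambda} becomes
\[
D_{(j+k,j)}(0)=(-1)^j\,\frac{D_{j+k+1}+(-1)^kD_j}{k+1},\qquad j,k\ge0.
\]
Let
\[
G_k=\sum_{j\ge0}D_{(j+k,j)}(0)\,t^{2j+k},\qquad G=\sum_{k\ge0}G_k,\qquad S=tG,
\]
and write $\theta=t\frac{d}{dt}$. Both recurrences will come from the next
proposition.

\begin{prop}\label{p-span}
The $\Q(t)$-linear span of $1,U,V,S$ contains $A$ and is closed under
$\theta$. Explicitly,
\begin{equation}\label{e-A}
tA=(1+t)^4S+2(1+t)^3(1-t)V-2-4t-3t^2,
\end{equation}
and
\begin{align}
\theta U&=\Big(\frac1t-1\Big)U-\frac1{t(1+t)},\label{e-U}\\
\theta V&=-\Big(2+\frac2{t^2}\Big)V+\frac2{t^2(1-t^2)},\label{e-V}\\
\theta S&=-\Big(2+\frac2{t^2}\Big)S+\frac{2+t}{t(1+t)}U+V.\label{e-S}
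\end{align}
\end{prop}

For the differential equations we work modulo exact derivatives, as is done
for integrals in \cite{AZ} and for constant terms in \cite{XZ}. Let
$\Lambda:\Q[z][[t]]\to\Q[[t]]$ act coefficientwise by
$\Lambda f=\int_0^\infty e^{-v}f(v-1)\,dv$, so that $\Lambda z^l=D_l$. It
commutes with $\theta$, and integration by parts gives
\begin{equation}\label{e-parts}
\Lambda\Big(f-\frac{\partial f}{\partial z}\Big)=f\big|_{z=-1}.
\end{equation}

{\bf Proof of Proposition \ref{p-span}.}
Step 1: Extract $A$ from \eqref{e-F}. Say that $x_1^ix_2^jy_1^{i'}y_2^{j'}$,
with $i+j=i'+j'=m$, has \emph{size} $m$ and \emph{offset} $(i-j,i'-j')$. Then
$a(n)$ is the coefficient in $F$ of the monomial of size $n$ whose offset is
$(0,0)$ for even $n$ and $(1,1)$ for odd $n$.

Consider a monomial of size $m$ and offset $(b,c)$. Its coefficient in
$\sum_\lambda D_\lambda(0)s_\lambda(x)s_\lambda(y)$ is
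$\sum_{k\ge h}[t^m]G_k$, where $h=\max(|b|,|c|)$. This stays true, with value
$0$, if an exponent is negative. Since $h\equiv m\pmod 2$, the coefficient is
\[
[t^m]G\ \text{ if } h\le1,\qquad [t^m](G-G_0)\ \text{ if } h=2,\qquad
[t^m](G-G_1)\ \text{ if } h=3.
\]
The $16$ terms in the expansion of $\prod_{i,j}(1+x_iy_j)$ have the following
offsets:
\begin{center}
\begin{tabular}{c|l}
size & offsets\\ \hline
$0$ or $4$ & $(0,0)$\\
$1$ or $3$ & $(1,1),\ (1,-1),\ (-1,1),\ (-1,-1)$\\
$2$ & $(0,0)$ twice, $(\pm2,0),\ (0,\pm2)$
\end{tabular}
\end{center}
Subtract these from the required offset. For even $n$, four terms of size $2$
leave $h=2$. For odd $n$, three terms of size $1$ and three of size $3$ leave
$h=2$, and two terms of size $2$ leave $h=3$. In all other cases $h\le1$.
Hence
\[
A=(1+t)^4G-(3t+4t^2+3t^3)G_0-2t^2G_1.
\]
From $D_0=1$ and $D_1=0$ we get $t^2G_0=1-(1-t^2)V$ and
$2t^3G_1=(1-t^4)V-1$. Substitution gives \eqref{e-A}.

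Step 2: Differentiate $U$ and $V$. For $f=1/(1-zt)$ we have $\Lambda f=U$ and
$\partial f/\partial z=t(\theta+1)f$. For $f=1/(1+zt^2)$ we have $\Lambda f=V$
and $\partial f/\partial z=-\frac12t^2(\theta+2)f$. In these two cases
\eqref{e-parts} is \eqref{e-U} and \eqref{e-V}.

Step 3: Differentiate $S$. By definition $S=\Lambda f$, where
\[
f=\sum_{j,k\ge0}(-zt^2)^j\,\frac{(zt)^{k+1}-(-t)^{k+1}}{k+1}
=\frac1{1+zt^2}\log\frac{1+t}{1-zt}.
\]
As $f$ vanishes at $z=-1$, \eqref{e-parts} gives
$\Lambda(\partial f/\partial z)=S$. The logarithms cancel in the combination
\begin{align*}
t^2(\theta+2)f+2\frac{\partial f}{\partial z}
&=\frac{2t+zt^3}{(1-zt)(1+zt^2)}+\frac{t^3}{(1+t)(1+zt^2)}\\
&=\frac{t(2+t)}{1+t}\cdot\frac1{1-zt}+\frac{t^2}{1+zt^2}.
\end{align*}
Applying $\Lambda$ yields \eqref{e-S}. \qed

It is convenient to rescale. Put $B=tA$, $X=(1+t)^3U$, $Y=(1-t^2)^2V$, and
\[
\rho_B=\frac{4t}{1+t}-2-\frac2{t^2},\quad
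\rho_X=\frac{3t}{1+t}-1+\frac1t,\quad
\rho_Y=-\frac{4t^2}{1-t^2}-2-\frac2{t^2}.
\]
Applying $\theta-\rho_B$ to \eqref{e-A} eliminates $S$, and Proposition
\ref{p-span} turns into the system
\begin{equation}\label{e-sys}
\begin{aligned}
\theta B&=\rho_BB+\frac{2+t}{t}X+Y-\frac{6+10t+8t^2}{1+t},\\
\theta X&=\rho_XX-\frac{(1+t)^2}{t},\\
\theta Y&=\rho_YY+\frac{2(1-t^2)}{t^2}.
\end{aligned}
\end{equation}

{\bf Proof of Theorem \ref{t-short}.} The first equation of \eqref{e-sys},
multiplied by $t(1+t)$, is \eqref{e-ode}. Its coefficients of $t^0,\dots,t^3$
give the initial values. The other coefficients give \eqref{e-short}, because
$t(1+t)^3(1-t)^2V=(t+t^2)Y$ and
\[
Y=\sum_{m\ge0}(-1)^m(D_m+2D_{m-1}+D_{m-2})t^{2m}.
\]
\qed

{\bf Proof of Theorem \ref{t-KK}.} For $0\le k\le3$ let
$C_k=\sum_{j=0}^{13}([n^k]p_j)\,t^{13-j}$. Define
\[
T_3=C_3B,\qquad T_{k-1}=(\theta-14)T_k+C_{k-1}B\quad(k=3,2,1).
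\]
Then $T_0=\sum_k(\theta-14)^k(C_kB)$, so
\[
[t^{n+14}]\,T_0=\sum_{j=0}^{13}p_j(n)a(n+j),\qquad n\ge0.
\]
It suffices to show that $T_0$ is a Laurent polynomial of degree at most
$13$.

By \eqref{e-sys} we can write $T_k=f_kB+g_kX+h_kY+w_k$, where $f_3=C_3$,
$g_3=h_3=w_3=0$, and
\begin{equation}\label{e-fgh}
\begin{aligned}
f_{k-1}&=(\theta-14+\rho_B)f_k+C_{k-1},\\
g_{k-1}&=(\theta-14+\rho_X)g_k+(2+t)f_k/t,\\
h_{k-1}&=(\theta-14+\rho_Y)h_k+f_k,
\end{aligned}
\end{equation}
\[
w_{k-1}=(\theta-14)w_k-\frac{6+10t+8t^2}{1+t}f_k-\frac{(1+t)^2}{t}g_k
+\frac{2(1-t^2)}{t^2}h_k.
\]
The three rounds of \eqref{e-fgh} are tabulated in Appendix \ref{app}. They
end with $f_0=g_0=h_0=0$, so $T_0=w_0$.

The table also shows that $f_k,g_k,h_k$ are polynomials of degree at most
$13$, and that $1+t$ divides $f_k$. Thus $w_2$ and $w_1$ are Laurent
polynomials of degree at most $14$. The operator $\theta-14$ kills $t^{14}$,
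and $f_1,g_1,h_1$ have degree at most $12$. Therefore $w_0$ is a Laurent
polynomial of degree at most $13$. \qed

Table \ref{tab1} lists the first values given by \eqref{e-short}. They agree
with \cite[A189281]{OEIS}.

\begin{table}[hbt]
\begin{center}
\begin{tabular}{c|rrrrrrrrrr}
$n$&0&1&2&3&4&5&6&7&8&9\\ \hline
$D_n$&1&0&1&2&9&44&265&1854&14833&133496\\
$a(n)$&1&1&2&5&18&75&410&2729&20906&181499
\end{tabular}
\caption{Derangements, and permutations without $(2,2)$-successions.\label{tab1}}
\end{center}
\end{table}

\section{The Least Order of a Recurrence}\label{sec:min}
The system \eqref{e-sys} also gives a lower bound for the order, since every
recurrence for $a(n)$ must account for its singular points $0$, $1$ and $-1$.
We first check that the span in Proposition \ref{p-span} has dimension $4$.

\begin{lem}\label{l-indep}
The series $1,X,Y,B$ are linearly independent over $\CC(t)$.
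\end{lem}
{\bf Proof.} By \eqref{e-A} we may consider $1,U,V,S$ instead. The series $U$
and $V$ diverge, so they are not rational.

Suppose $V=R_0+R_1U$ with rational $R_i$. Apply $\theta$ and compare the
coefficients of $U$. This gives $\theta R_1=-(1+1/t+2/t^2)R_1$. For a nonzero
rational function $R$, the quotient $(\theta R)/R$ is regular at $0$. Hence
$R_1=0$, a contradiction. So $1,U,V$ are independent.

Suppose $S=R_0+R_1U+R_2V$. Apply $\theta$ and compare the coefficients of
$V$, using \eqref{e-U}--\eqref{e-S}. This gives $\theta R_2=1$, which is
impossible because the Laurent series $\theta R_2$ has no constant term. \qed

We shall use the following index theorem.

\begin{thm}[Malgrange, \cite{Malgrange}]\label{t-index}
Let $L$ be a linear differential operator of order $d$ in $d/dt$ with
coefficients holomorphic at $t_0$. Suppose its leading coefficient vanishes
to order $\nu$ at $t_0$. Then, on the space of germs of holomorphic functions
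at $t_0$, the kernel and cokernel of $L$ are finite dimensional, and
$\dim\ker L-\dim\mathrm{coker}\,L=d-\nu$.
\end{thm}

{\bf Proof of Theorem \ref{t-min}.}
Step 1: Find a recurrence of order at most $8$. Let $e_n=[t^n]V$. Then
$D_n=nD_{n-1}+(-1)^n$, and \eqref{e-V} says that $2e_n+ne_{n-2}=1+(-1)^n$.
Identify sequences that agree for large $n$. By these two relations and
\eqref{e-ode}, the $\Q(n)$-linear span of
\[
a(n),\quad a(n+1),\quad a(n+2),\quad D_n,\quad e_n,\quad e_{n+1},\quad 1,\quad(-1)^n
\]
is stable under $n\mapsto n+1$. So $a(n),\dots,a(n+8)$ satisfy a nontrivial
linear relation with polynomial coefficients for large $n$. After
multiplication by a suitable polynomial it holds for all $n\ge0$.

Step 2: Pass to a differential operator. Suppose that
$\sum_{j=0}^mP_j(n)a(n+j)=0$ for large $n$, with $P_j\in\CC[n]$ and
$P_m\ne0$. Let
\[
L=\sum_{j=0}^mt^{m-j}P_j(\theta-j-1)=\sum_{k=0}^dc_k(t)\theta^k,\qquad c_d\ne0.
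\]
Then $w=LB$ is a polynomial. Moreover $\deg c_d\le m$, and $c_k(0)\ne0$ for
some $k$. We show that $t^5(1-t)(1+t)^2$ divides $c_d$, which forces $m\ge8$.

Step 3: Examine $t=0$. Let $L_1=\theta-\rho_B$, $L_2=\theta-\rho_Y$ and
$\eta=(2+t)/t$. Modulo $\CC(t)$, the system \eqref{e-sys} gives
\[
L_1B\equiv\eta X+Y,\qquad L_2L_1B\equiv\gamma X,\qquad
\text{where }\gamma=\theta\eta+(\rho_X-\rho_Y)\eta.
\]
The function $\gamma$ has a triple pole at $0$, so it is nonzero. With
$L_3=\theta-\rho_X-(\theta\gamma)/\gamma$ we get $L_3L_2L_1B\equiv0$.

Divide $L$ on the right by $L_3L_2L_1$ in $\CC(t)[\theta]$. The remainder has
the form $R_0+R_1L_1+R_2L_2L_1$ and maps $B$ into $\CC(t)$. By Lemma
\ref{l-indep} it is zero. Thus $L=L_4L_3L_2L_1$ for some operator $L_4$.

For a nonzero $N\in\CC(t)[\theta]$, let $v(N)$ be the least order at $t=0$ of
its coefficients. Let $\iota(N)\ge0$ be the order at $0$ of its leading
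coefficient minus $v(N)$. The reduction of $t^{-v(N)}N$ modulo $t$ is a
nonzero element of the domain $\CC[\theta]$, and $\theta t^k=t^k(\theta+k)$.
So $v$ is additive on products. Leading coefficients multiply, so $\iota$ is
additive too. Now $\iota(L_1)=\iota(L_2)=2$ and $\iota(L_3)=1$, whence
$\iota(L)\ge5$. Since $v(L)=0$, we conclude that $t^5$ divides $c_d$.

Step 4: Examine $t_0=\pm1$. Let $\nu$ be the order of $c_d$ at $t_0$. We work
with holomorphic functions on the universal cover of a small punctured disc
around $t_0$, and denote the monodromy by $\tau$.

The pairs $(y,\kappa)$ with $\kappa\in\CC$ and $Ly=\kappa w$ form a space
$\W'$ of dimension $d+1$. By Theorem \ref{t-index}, the map
$(y,\kappa)\mapsto Ly-\kappa w$, with $y$ now a germ at $t_0$, has index
$d+1-\nu$. Its kernel has at least this dimension and is fixed by $\tau$.
Hence $\tau-1$ has rank at most $\nu$ on $\W'$.

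Let $\W$ be the space of quadruples
$(\widetilde B,\widetilde X,\widetilde Y,\kappa)$ that solve \eqref{e-sys}
with its three inhomogeneous terms multiplied by $\kappa\in\CC$. Repeated use
of \eqref{e-sys} expresses $LB$ as a combination of $B,X,Y,1$. By Lemma
\ref{l-indep} the coefficients are $0,0,0,w$. The same calculation then gives
$L\widetilde B=\kappa w$ on $\W$. The resulting map $\W\to\W'$ commutes with
$\tau$. It is injective: if $\widetilde B=0$ and $\kappa=0$, then
$\eta\widetilde X+\widetilde Y=0$ and $\gamma\widetilde X=0$ as in Step 3.
So $\tau-1$ has rank at most $\nu$ on $\W$ as well.

The functions
\[
\phi_B=\frac{(1+t)^4}{t^2}e^{1/t^2},\qquad
\phi_X=\frac{(1+t)^3}{t}e^{-1/t},\qquad
\phi_Y=\frac{(1-t^2)^2}{t^2}e^{1/t^2}
\]
are single valued, and each satisfies $\theta\phi=\rho\phi$ for the
corresponding $\rho$. For an element of $\W$ with $\kappa=1$ we have
\[
\theta\frac{\widetilde Y}{\phi_Y}=\frac{2e^{-1/t^2}}{1-t^2},\qquad
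\theta\frac{\widetilde X}{\phi_X}=-\frac{e^{1/t}}{1+t}.
\]
The first function has a simple pole at $1$. So
$\tau\widetilde Y\ne\widetilde Y$ there, and $\nu\ge1$ for $t_0=1$.

Now let $t_0=-1$. The second function has a simple pole there, so the image
of $\tau-1$ contains an element with nonzero $X$-component. Next take an
element of $\W$ with $\kappa=0$, $\widetilde X=\phi_X$ and $\widetilde Y=0$.
Then
\[
\theta\frac{\widetilde B}{\phi_B}=\frac{(2+t)e^{-1/t-1/t^2}}{1+t}
\]
also has a simple pole at $-1$. So the image of $\tau-1$ contains a nonzero
element whose $X$-component is zero. The rank is therefore at least $2$, and
$\nu\ge2$ for $t_0=-1$. \qed

\section{Discussion}
Theorem \ref{t-KK} proves the conjecture in its form of degree $3$, and
Theorem \ref{t-min} proves independently that there is a unique recurrence of
order $8$. The equivalence of the two recorded forms is quoted from
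\cite{OEIS}; we have not recomputed the coefficients of degree $11$. None of
our theorems depends on that equivalence.

The general theorem of \cite{Padhi} guarantees a recurrence for each $(r,s)$,
but does not supply the recurrence itself. What makes the case $r=s=2$ small
enough for a calculation by hand is Lemma \ref{l-Q}, which performs all
integrations but one in closed form. The lemma does not involve $s$, so
\eqref{e-general} consists of single sums for every sequence $a_{2,s}(n)$. It
is natural to ask how the least order of their recurrences grows with $s$.

Spahn and Zeilberger \cite{SZ} also consider the condition
$|\pi(i+r)-\pi(i)|\ne s$, which we have not treated. There a block of size at
least $2$ can be mapped in either direction, and its weight becomes
$x_iy_j(1-x_iy_j)/(1+x_iy_j)$. The argument of Lemma \ref{l-ie} still
applies. However, the analogue of \eqref{e-xi} has $r+1$ zeros depending on
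only $r$ variables, and we know of no substitute for Lemma \ref{l-Q}.

\appendix

\section{Appendix: The Polynomials in the Proof of Theorem \ref{t-KK}}\label{app}
Reading off the coefficients of the $p_j$ gives
\begin{align*}
C_3={}&-4t^5-12t^6-5t^7+11t^8+2t^9-10t^{10}+3t^{11}+11t^{12}+4t^{13},\\
C_2={}&-16t^3-44t^4-148t^5-303t^6-98t^7+196t^8+20t^9\\
&-79t^{10}+58t^{11}+38t^{12}-8t^{13},\\
C_1={}&-16t-32t^2-372t^3-848t^4-1668t^5-2576t^6-533t^7\\
&+1228t^8-2t^9-204t^{10}+139t^{11}-16t^{12}+4t^{13},\\
C_0={}&16-160t-284t^2-2080t^3-3972t^4-5808t^5-7288t^6\\
&-656t^7+2412t^8-120t^9-84t^{10}+24t^{11}.
\end{align*}
Table \ref{tab2} gives the polynomials produced by \eqref{e-fgh}, together
with the exact quotients $\bar f_k=f_k/(1+t)$, $\bar g_k=g_k/(1+t)$ and
$\bar h_k=h_k/(1-t^2)$. Writing $f[i]$ for the coefficient of $t^i$ in $f$,
the rules \eqref{e-fgh} read
\begin{align*}
f_{k-1}[i]&=(i-16)f_k[i]-2f_k[i+2]+4\bar f_k[i-1]+C_{k-1}[i],\\
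g_{k-1}[i]&=(i-15)g_k[i]+g_k[i+1]+3\bar g_k[i-1]+2f_k[i+1]+f_k[i],\\
h_{k-1}[i]&=(i-16)h_k[i]-2h_k[i+2]-4\bar h_k[i-2]+f_k[i].
\end{align*}
For $k=1$ the three right-hand sides vanish for every $i$. For instance,
\begin{align*}
f_0[6]&=9740-876-1576-7288=0,\\
g_0[6]&=2196+64-582-704-974=0,\\
h_0[6]&=1230-240-16-974=0.
\end{align*}

\begin{table}[hbt]
\begin{center}
\small
\setlength{\arraycolsep}{3pt}
$\begin{array}{c|rrrrrrrrrrrr}
i&2&3&4&5&6&7&8&9&10&11&12&13\\ \hline
f_3&0&0&0&-4&-12&-5&11&2&-10&3&11&4\\
\bar f_3&0&0&0&-4&-8&3&8&-6&-4&7&4&0\\
f_2&0&-8&-20&-94&-221&-89&140&32&-65&19&22&-4\\
\bar f_2&0&-8&-12&-82&-139&50&90&-58&-7&26&-4&0\\
f_1&8&-80&-198&-504&-974&-352&438&96&-90&24&0&0\\
\bar f_1&8&-88&-110&-394&-580&228&210&-114&24&0&0&0\\ \hline
g_2&0&0&-8&-28&-22&17&15&-18&-4&25&19&4\\
\bar g_2&0&0&-8&-20&-2&19&-4&-14&10&15&4&0\\
g_1&-16&-56&-148&-302&-244&64&138&-6&-24&12&6&0\\
\bar g_1&-16&-40&-108&-194&-50&114&24&-30&6&6&0&0\\ \hline
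h_2&0&0&0&-4&-12&-5&11&2&-10&3&11&4\\
\bar h_2&0&0&0&-4&-12&-9&-1&-7&-11&-4&0&0\\
h_1&0&0&4&-40&-123&-32&120&48&-23&24&22&0\\
\bar h_1&0&0&4&-40&-119&-72&1&-24&-22&0&0&0
\end{array}$
\caption{The coefficients of $t^i$. All coefficients not shown are
$0$.\label{tab2}}
\end{center}
\end{table}

\end{document}
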